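\documentclass[reqno,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{cond}{Condition}
\DeclareMathOperator\Op{Op}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\spec{spec}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\supp{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Tangent symbols of boundary value problems with shifts]{Tangent symbols and the Fredholm property of boundary value problems with shift operators}
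\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove a Fredholm criterion for the $C^*$-algebra generated by Boutet de Monvel transmission problems and the shift operators of a discrete group action that need not preserve the boundary. The images of the boundary may cross, touch and accumulate in any way, and the fixed point sets are arbitrary. The only hypothesis is the amenability of the action, not of the group, and we show that it cannot be omitted. The criterion is the invertibility of model problems on tangent spaces. If the images of the boundary are disjoint, it reduces to the uniform invertibility of trajectory symbols at generic points.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Fredholm property of operators $\sum_\gamma D_\gamma T_\gamma$, where the $T_\gamma$ are the shifts associated with an action of a discrete group $\Gamma$ on a manifold $Y$, and the $D_\gamma$ are pseudodifferential boundary value problems in a domain $M\subset Y$ or in its images. For invariant $M$, such problems are treated by the local-trajectory method and the isomorphism theorem for crossed products, see~\cite{AL,ABL,Kar}. In the theory of functional differential equations~\cite{Sku}, however, $M$ is usually not invariant, and it is cut into pieces by the hypersurfaces $\gamma(\partial M)$.

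Baldare, Nazaikinskii, Savin and Schrohe~\cite{BNSS} brought $C^*$-algebras to bear on the noninvariant case. Their Theorem~1 states that the Fredholm property is equivalent to the invertibility of the trajectory symbols, provided that
\begin{enumerate}
\item[(i)] any two images of components of $\partial M$ coincide or are disjoint;
\item[(ii)] the action on the spectrum of the algebra of symbols is topologically free;
\item[(iii)] the group $\Gamma$ is amenable.
\end{enumerate}
Hypothesis (i) already excludes small translations of a disc. In~\cite[Section~6]{BNSS}, hypothesis (ii) is relaxed to three conditions from~\cite{ABL}, one of which is the normality of certain isotropy groups. Ewert, Savin and Schrohe~\cite{ESS} obtained a criterion and a homotopy classification in the language of partial actions, for isometric actions and again under assumptions of the form (i)--(iii). For finite groups on closed manifolds, a criterion without (ii) is given in~\cite{BSS}. In the absence of shifts, Plamenevskii and Senichkin~\cite{PS} studied symbols with discontinuities on submanifolds that meet at nonzero angles.

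We remove (i) and (ii) altogether, and we replace (iii) by an amenability condition on the germs of the action. This condition holds for all actions of amenable groups, and also for many actions of free groups, for instance for Kleinian groups acting on the sphere. Our symbols arise when one magnifies the problem near a sequence of points $y_k$ by factors $h_k^{-1}\to\infty$. They act on copies of a tangent space that carry an arrangement of hyperplanes and a group of affine shifts. Theorem~\ref{main} says that an operator is Fredholm exactly when each of these tangent symbols, and a symbol at infinity, is invertible. No uniform bound on the inverses is required. For normal crossings, one may use constant sequences $y_k=y$ with generic $y$ at the price of such a bound (Theorem~\ref{normal}). Under (i), this gives a criterion in terms of trajectory symbols for arbitrary fixed point sets (Corollary~\ref{traj}). A criterion of this kind for all actions does not exist (Theorem~\ref{sharp}).

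Instead of the isomorphism theorem, we use the method of limit operators~\cite{RRS} in a wavelet frame. Several of the ingredients are known. The decay of wavelet matrices of singular integrals is classical~\cite{BCR}; see~\cite{MS} for its use in compactness questions. Our partitions of unity follow Roe's proof that warped cones of amenable actions have property~A~\cite{Roe}. The role of property~A for limit operators was established by \v{S}pakula and Willett~\cite{SW}, and the idea of avoiding uniform bounds by localizing at many radii at once is due to Lindner and Seidel~\cite{LS}. The obstruction in Theorem~\ref{sharp} is an analogue of the ghost projections of Dru\c{t}u and Nowak~\cite{DN}.

The paper is organized as follows. Section~\ref{sec2} introduces the algebra. The symbols and the main results are in Section~\ref{sec3}. Section~\ref{sec4} treats nonlocal boundary value problems, including translations of a disc. The main results are proved in Section~\ref{sec5}, and Section~\ref{sec6} concerns nonamenable actions.

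\section{Transmission Problems for a Family of Hypersurfaces}\label{sec2}

\subsection*{Manifolds and spaces.}
Let a countable group $\Gamma$ act by diffeomorphisms on a smooth manifold $Y$ without boundary, $\dim Y=n\ge2$. We embed $Y$ in some $\R^d$ as a closed submanifold and write $|x-y|$ for the Euclidean distance. Every $\gamma\in\Gamma$ is Lipschitz on compact sets.

Let $Z_j\subset Y$ be finitely many compact connected hypersurfaces without boundary (possibly none), and let $\cS$ be the set of all distinct hypersurfaces $\gamma(Z_j)$. Nothing is assumed about their mutual position. Denote by $X$ the abstract disjoint union of the members of $\cS$. Put $W=Y\sqcup X$, let $\iota\colon W\to Y$ be the natural map, and let
$$
\cH=L^2(W)=L^2(Y)\oplus\bigoplus_{S\in\cS}L^2(S).
$$
All $L^2$-spaces consist of half-densities, so that the push-forward by $\gamma$ is a unitary operator $T_\gamma$ on $\cH$. The ideal of compact operators is denoted by $\cK$.

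\subsection*{Elementary operators.}
A chart $O\subset Y$ with coordinates $x=(x',x_n)$ is \emph{adapted} to $S\in\cS$ if $S\cap O=\{x_n=0\}$. Consider the following model operators~$C$:
\begin{enumerate}
\item[1)] the Fourier multiplier $\Op(m)$ on $L^2(\R^n)$, where $m\in C^\infty(\R^n\setminus0)$ is homogeneous of degree zero;
\item[2)] a multiplier $\Op(m')$ of the same kind on $L^2(\R^{n-1})$;
\item[3)] multiplication by the characteristic function $\chi_+$ of $\{x_n>0\}$;
\item[4)] the operator $R_m\colon L^2(\R^n)\to L^2(\R^{n-1})$ and its adjoint, where
$$
\widehat{R_mu}(\xi')=\int m(\xi',\xi_n)\widehat u(\xi',\xi_n)\,d\xi_n,
$$
and $m\in C^\infty(\R^n\setminus0)$ is homogeneous of degree $-1/2$ and vanishes in a conic neighborhood of $\{\xi'=0\}$.
\end{enumerate}
They are bounded (for $R_m$, use the Cauchy--Schwarz inequality), and they commute with the unitary dilations and with translations in $x'$. An \emph{elementary operator} on $\cH$ is an operator $fCf'$ with $f,f'\in C_c^\infty(O)$. Here the chart is arbitrary in case 1) and adapted to some $S$ in the other cases, where $L^2(\R^{n-1})$ refers to the summand $L^2(S)$.

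\subsection*{Algebras.}
Let $\Psi$ be the $C^*$-algebra generated by $\cK$ and all elementary operators. Since $\Gamma$ permutes adapted charts, $T_\gamma\Psi T_\gamma^{-1}=\Psi$. Let $\cA$ be the $C^*$-algebra generated by $\Psi$ and the $T_\gamma$, and let $\cA_0$ be the closed span of $\bigcup_\gamma\Psi T_\gamma$. Then $\cA_0$ is an ideal in $\cA$ that contains $C_c^\infty(W)$.

Denote by $\Psi(Y,S)$ the algebra of Boutet de Monvel transmission problems of order and type zero on $L^2(Y)\oplus L^2(S)$ with compactly supported kernels, see~\cite{BdM}, \cite[Section~3.1]{RS}. Such a problem has an interior symbol $\sigma_{\rm int}$ and a boundary symbol $\sigma_S(x',\xi')$ acting on $L^2(\R)\oplus\C$. Its norm modulo $\cK$ is the larger of the supremum norms of these two symbols (see~\cite{RS}, \cite[Proposition~4]{BNSS}).

\begin{prop}\label{contains}
The algebra $\Psi$ contains all $\Psi(Y,S)$, $S\in\cS$, and all classical pseudodifferential operators ($\psi$DOs) of order zero on $Y$ with compactly supported kernels.
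\end{prop}
\begin{proof}
Modulo $\cK$, a partition of unity reduces the question to a single chart. The products $f(x)m(\xi)$ span a dense space of principal symbols, which gives the claim for $\psi$DOs. The pseudodifferential part of an element of $\Psi(Y,S)$ is locally of the form $\chi_+A_+\chi_++(1-\chi_+)A_-(1-\chi_+)$ with $\psi$DOs $A_\pm$, so it lies in $\Psi$. The remainder has zero interior symbol and a compact-valued boundary symbol.

Up to a compact operator, $fR_mf'$ is a trace operator of type zero with boundary symbol $u\mapsto ff'\int m(\xi',\xi_n)\widehat u(\xi_n)\,d\xi_n$. The restriction of $m$ to $\{|\xi'|=1\}$ is an arbitrary smooth compactly supported function. Hence the symbols of $R_m$, $R_m^*$, $R_{m_1}^*R_{m_2}$ and $\Op(m')$, multiplied by functions of $x'$, span a dense space of compact-valued boundary symbols. It remains to apply the formula for the norm modulo~$\cK$.
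\end{proof}

In particular, under hypothesis (i) the algebra $\cA$ contains all $\Gamma$-Boutet de Monvel operators and all projections considered in~\cite{BNSS}.

\section{Tangent Symbols and Ellipticity}\label{sec3}

\subsection*{Zooms.}
Fix a free ultrafilter on $\mathbb N$. The symbol $\lim$ denotes the limit along it, and ``almost all $k$'' means all $k$ in a member of it. (Since $\Gamma$ and $\cS$ are countable, the limits that enter any one symbol below are ordinary limits along a subsequence.)

A \emph{zoom} is a sequence $\omega=(y_k,h_k)$, where the $y_k$ lie in a compact subset of $Y$, $h_k>0$ and $\lim h_k=0$. Put $y=\lim y_k$ and
$$
\Gamma_\omega=\Bigl\{s\in\Gamma \Bigm| \lim\frac{|sy_k-y_k|}{h_k}<\infty\Bigr\},\qquad
\cS_\omega=\Bigl\{S\in\cS \Bigm| \lim\frac{\dist(y_k,S)}{h_k}<\infty\Bigr\}.
$$
Then $\Gamma_\omega$ is a subgroup of the stabilizer $\Gamma_y$. Take coordinates near $y$, and let $\rho_S$ be a local defining function of $S\in\cS_\omega$. We obtain an affine action of $\Gamma_\omega$ on $T_yY=\R^n$ and a family of affine hyperplanes:
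$$
\alpha(s)v=ds(y)v+\lim\frac{sy_k-y_k}{h_k},\qquad
\Pi_S=\Bigl\{v\Bigm| d\rho_S(y)v+\lim\frac{\rho_S(y_k)}{h_k}=0\Bigr\}.
$$
Since $\alpha(s)\Pi_S=\Pi_{sS}$, the push-forward defines a unitary representation of $\Gamma_\omega$, also denoted by $\alpha$, on
$$
E_\omega=L^2(T_yY)\oplus\bigoplus_{S\in\cS_\omega}L^2(\Pi_S).
$$

\subsection*{Tangent symbols.}
For an elementary operator $A=fCf'$ in a chart $O$, we define the \emph{frozen operator} $A_\omega$ on $E_\omega$. If $y\notin O$, then $A_\omega=0$. Otherwise we use the coordinates of $O$, put $t=\lim (y_k)_n/h_k\in[-\infty,\infty]$, and set
\begin{equation}\label{frozen}
A_\omega=f(y)f'(y)\,C^t.
\end{equation}
In case 1), $C^t=C$. In cases 2)--4) with finite $t$, the operator $C^t$ is $C$ translated from the hyperplane $\{v_n=0\}$ to $\Pi_S=\{v_n=-t\}$. For infinite $t$, it is zero in these cases, except that $\chi_+^{+\infty}$ is the identity on $L^2(T_yY)$.

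Let $\cH_\omega$ be the Hilbert space of functions $w\colon\Gamma\to E_\omega$ such that
$$
w(gs)=\alpha(s)^{-1}w(g)\quad(s\in\Gamma_\omega),\qquad
\|w\|^2=\sum_{g\in\Gamma/\Gamma_\omega}\|w(g)\|^2<\infty.
$$
The \emph{tangent symbol} of a finite sum $D=\sum D_\gamma T_\gamma$ with $D_\gamma\in\Psi+\C$ is the operator on $\cH_\omega$ given by
\begin{equation}\label{symbol}
(\sigma_\omega(D)w)(g)=\sum_\gamma(T_g^{-1}D_\gamma T_g)_\omega\,w(\gamma^{-1}g).
\end{equation}

\begin{prop}\label{rep}
Formula~\eqref{frozen} extends to a representation of $\Psi+\C$, and~\eqref{symbol} extends to a unital representation of $\cA$. Both vanish on $\cK$.
\end{prop}

We also fix a faithful unital representation of $\cA/\cA_0$ and denote the resulting representation of $\cA$ by $\sigma_\infty$. It plays the role of the symbol at the point at infinity in~\cite{BNSS} and sees only the scalar parts $c_\gamma$ of the $D_\gamma$. If $\Gamma$ is amenable, then $\cA/\cA_0$ is a quotient of $C^*_r(\Gamma)$, so $\sigma_\infty(D)$ is invertible whenever $\sum c_\gamma\gamma$ is invertible on $l^2(\Gamma)$.

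\subsection*{Ellipticity and Fredholm property.}
By a \emph{triple} $(D,P_1,P_2)$ we mean three elements of $\Mat_N(\cA)$ with $P_j^2=P_j$ and $D=P_2DP_1$. It is called \emph{Fredholm} if $D\colon P_1\cH^N\to P_2\cH^N$ is a Fredholm operator. For a representation $\pi$ of $\cA$, the invertibility of $\pi(D)$ is always understood between the ranges of $\pi(P_1)$ and $\pi(P_2)$.

\begin{definition}
A triple is \emph{elliptic} if $\sigma_\infty(D)$ is invertible and $\sigma_\omega(D)$ is invertible for every zoom $\omega$.
\end{definition}

The first requirement is void if $P_1,P_2\in\Mat_N(\cA_0)$. Write $[\gamma]_y$ for the germ of $\gamma$ at~$y$.

\begin{cond}[amenability]\label{amen}
For every compact $K\subset Y$, finite $F\subset\Gamma$ and $\varepsilon>0$, there are continuous functions $\mu_\gamma\ge0$ on $Y$, all but finitely many of them zero, such that $\sum_\gamma\mu_\gamma=1$ and
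$$
\Bigl\|\sum_\gamma\mu_\gamma(gy)\,\delta_{[\gamma g]_y}-\sum_\gamma\mu_\gamma(y)\,\delta_{[\gamma]_y}\Bigr\|_{l^1}\le\varepsilon\qquad\text{for all }y\in K,\ g\in F.
$$
\end{cond}

If $\Gamma$ is amenable, F\o lner sets provide constant functions $\mu_\gamma$. With the germs replaced by the group elements themselves, Condition~\ref{amen} becomes the stronger requirement that the action be topologically amenable~\cite{AR}. Thus it also holds for all proper actions and for discrete groups of M\"obius transformations of~$\mathbb S^n$.

\begin{theorem}\label{main}
For any action, every Fredholm triple is elliptic. Under Condition~\ref{amen}, every elliptic triple is Fredholm. In this case, for all $D\in\Mat_N(\cA)$,
\begin{align}
\spec_{\rm ess}D&=\spec\sigma_\infty(D)\cup\bigcup_\omega\spec\sigma_\omega(D),\label{spec}\\
\|D\|_{\rm ess}&=\max\bigl(\|\sigma_\infty(D)\|,\ \sup_\omega\|\sigma_\omega(D)\|\bigr).\label{norm}
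\end{align}
\end{theorem}

\subsection*{Normal crossings.}
For a constant sequence $y_k=y$, the tangent symbol does not depend on $h_k$ and is denoted by $\sigma_y$. Here $\Gamma_\omega=\Gamma_y$, $\alpha(s)=ds(y)$, $\cS_\omega$ is the set $\cS_y$ of hypersurfaces through $y$, and $\Pi_S=T_yS$.

\begin{cond}[normal crossings]\label{nc}
For every $y\in Y$, the conormals at $y$ of the hypersurfaces $S\in\cS_y$ are linearly independent.
\end{cond}

Under this condition, $Y_\cT=\bigcap_{S\in\cT}S$ is a submanifold for each finite $\cT\subset\cS$; we put $Y_\varnothing=Y$. A point $y$ is called \emph{generic} if every $s\in\Gamma_y$ is the identity on a neighborhood of $y$ in $Y_{\cS_y}$. The generic points with $\cS_y=\cT$ are dense in $Y_\cT$ by Baire's theorem. Indeed, they are obtained from $Y_\cT$ by deleting the hypersurfaces $S\notin\cT$ and the relative boundaries of the fixed point sets of all $\gamma\in\Gamma$.

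\begin{theorem}\label{normal}
Suppose that Conditions~\ref{amen} and~\ref{nc} hold. A triple is Fredholm if and only if $\sigma_\infty(D)$ is invertible and the operators $\sigma_y(D)$, where $y$ runs over the generic points, are invertible with uniformly bounded inverses.
\end{theorem}

\subsection*{Trajectory symbols.}
Now let the members of $\cS$ be pairwise disjoint, and let $y$ be generic. If $y$ lies on none of them and $\eta\in T^*_yY\setminus0$, define the \emph{interior trajectory symbol} on $l^2(\Gamma/\Gamma_y)$ by
\begin{equation}\label{int}
(\sigma_{\rm int}(D)(y,\eta)w)(g)=\sum_\gamma\sigma_{\rm int}(T_g^{-1}D_\gamma T_g)(y,\eta)\,w(\gamma^{-1}g).
\end{equation}
If $y\in S$, take an adapted chart. For $s\in\Gamma_y$ we have $ds(y)^{-1}(v',v_n)=(v'+v_nb_s,c_sv_n)$ with $b_s\in\R^{n-1}$ and $c_s\ne0$. Given $\eta\in T_y^*S\setminus0$, let $\Gamma_y$ act on $L^2(\R)\oplus\C$ by
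$$
\alpha_\eta(s)(u(t),z)=\bigl(|c_s|^{1/2}e^{itb_s\cdot\eta}u(c_st),z\bigr).
$$
The \emph{boundary trajectory symbol} acts on functions $w\colon\Gamma\to L^2(\R)\oplus\C$ that satisfy $w(gs)=\alpha_\eta(s)^{-1}w(g)$ and are square summable over $\Gamma/\Gamma_y$. It is given by
\begin{equation}\label{bdy}
(\sigma_X(D)(y,\eta)w)(g)=\sum_\gamma\sigma_S(T_g^{-1}D_\gamma T_g)(y,\eta)\,w(\gamma^{-1}g).
\end{equation}

\begin{cor}\label{traj}
Suppose that Condition~\ref{amen} holds and the members of $\cS$ are pairwise disjoint. Then~\eqref{int} and~\eqref{bdy} extend to representations of $\cA$. A triple is Fredholm if and only if $\sigma_\infty(D)$ is invertible and the trajectory symbols at generic points $y$ and unit covectors $\eta$ are invertible with uniformly bounded inverses.
\end{cor}

\begin{remark}
Under hypothesis (ii), generic points have trivial stabilizers, and~\eqref{int}, \eqref{bdy} are trajectory symbols over the whole group, as in~\cite{BNSS}. The criterion is stated there as invertibility at all points instead of uniform invertibility at generic points. Without (ii), the quotients $\Gamma/\Gamma_y$ and the representations $\alpha_\eta$ take the place of the additional conditions of~\cite[Section~6]{BNSS}.
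\end{remark}

\section{Application to Nonlocal Boundary Value Problems}\label{sec4}
Let $M\subset Y$ be any compact domain with smooth boundary, and let the $Z_j$ be the components of $\partial M$. Take $P_j=(\chi_M,\chi_{X_j})\in\cA_0$, where $X_1,X_2\subset X$ consist of finitely many components. Under Condition~\ref{amen}, Theorem~\ref{main} shows that for $D\in\cA$ the problem
$$
P_2DP_1\colon L^2(M)\oplus L^2(X_1)\longrightarrow L^2(M)\oplus L^2(X_2)
$$
is Fredholm exactly when all its tangent symbols are invertible. Since the $Z_j$ may intersect, the same applies to intersections of several smooth domains, and thus to convex polyhedra.

\begin{example}
Let $Y=\R^n$ and $R=\sum a_\gamma T_\gamma$, a finite sum with smooth compactly supported $n\times n$ matrix coefficients. The orthogonal projection $P$ of $L^2(M,\C^n)$ onto $\nabla H^1_0(M)$ is a Boutet de Monvel operator of order and type zero~\cite{GS}. The Dirichlet problem
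$$
-\operatorname{div}R\nabla\colon H^1_0(M)\longrightarrow H^{-1}(M)
$$
is Fredholm if and only if the triple $(PRP,P,P)$ is. So Theorem~\ref{main} gives a criterion for this problem in every bounded smooth domain and for every amenable group of shifts.
\end{example}

\begin{example}
Let $M$ be the unit disc in $\R^2$, and let $\Z$ act by translations by $(k\tau,0)$, $\tau>0$. This is the situation of~\cite[Fig.~1b]{BNSS}, which is left open there. All points are generic, and no three of the circles $S_k=\partial M+(k\tau,0)$ have a common point. If $2/\tau\notin\Z$, then Condition~\ref{nc} holds and Theorem~\ref{normal} applies. Besides the usual interior and boundary symbols, which are finite matrices here, there is one symbol $\sigma_y$ for each of the finitely many orbits of crossing points.

If $l=2/\tau$ is an integer, then $S_0$ and $S_l$ touch at $y=(1,0)$. Zooms with $y_k\in S_0$, $y_k\to y$ and $\dist(y_k,S_l)=th_k$ produce two parallel lines at distance $t$. These symbols cannot be omitted. To see this, take charts centered at $y$, adapted to $S_0$ and $S_l$, with the same differential at $y$. Define in them trace operators $B_0=fR_{m_0}f$ on $S_0$ and $B_l=fR_{m_1}f$ on $S_l$, where $f(y)=1$, $m_0\not\equiv0$ is real and even in $\xi_2$, and $m_1=m_0\xi_2/|\xi|$. Up to a nonzero factor, the frozen operator of $G=B_lB_0^*$ is the Fourier multiplier
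$$
\int m_0(\xi)m_1(\xi)e^{\pm it\xi_2}\,d\xi_2 .
$$
It vanishes for $t=0$, but not for $t>0$. At any point other than $y$, one of the factors of $G$ freezes to zero. Therefore $\sigma_z(G)=0$ for all $z\in Y$, although $G$ is not compact. The operator $1-\|G\|_{\rm ess}^{-2}G^*G$ is not Fredholm, but $\sigma_\infty$ and all $\sigma_z$ map it to the identity. Thus Theorem~\ref{normal} is false without Condition~\ref{nc}.
\end{example}

\section{Proofs of the Main Results}\label{sec5}

\subsection*{Tangent symbols as subrepresentations.}
Let $\widehat\cH$ be the ultrapower of $\cH$, that is, the Hilbert space of classes $[u_k]$ of bounded sequences with the norm $\lim\|u_k\|$. Bounded operators on $\cH$ act on it termwise. We shall use the following fact:
\begin{itemize}
\item[$(*)$] if embeddings $\vartheta_k$ converge in $C^1_{\rm loc}$ to a diffeomorphism $\vartheta$, then $\vartheta_{k*}e\to\vartheta_*e$ in $L^2$ for every compactly supported $e\in L^2$.
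\end{itemize}
It is clear for continuous $e$ and follows in general because push-forwards are isometric.

\begin{proof}[Proof of Proposition~\ref{rep}]
1. In coordinates near $y$, put $\psi_k(v)=y_k+h_kv$. For $S\in\cS_\omega$, the hypersurface $\psi_k^{-1}(S)$ is, within balls of growing radii, a graph over $\Pi_S$ of a function that tends to zero in $C^1_{\rm loc}$. Composing the graph map with $\psi_k$, we get a map $\psi_{k,S}$ into $S$. Let $e\in E_\omega$ have finitely many nonzero components, all compactly supported. Its push-forward $U_ke\in\cH$ by $\psi_k$ and the $\psi_{k,S}$ is defined for almost all $k$, and $e\mapsto[U_ke]$ extends to an isometry $U\colon E_\omega\to\widehat\cH$. By $(*)$, it does not depend on the coordinates. The supports of $U_ke$ shrink to $y$, so $\cK U=0$.

For $s\in\Gamma_\omega$ we have $\psi_k^{-1}s\psi_k\to\alpha(s)$ in $C^1_{\rm loc}$. For $g\notin\Gamma_\omega$, the supports of $T_gU_ke$ and $U_ke'$ are disjoint for almost all $k$. Hence
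\begin{equation}\label{cov}
T_sU=U\alpha(s)\quad(s\in\Gamma_\omega),\qquad T_gUE_\omega\perp UE_\omega\quad(g\notin\Gamma_\omega).
\end{equation}

2. Let $A=fCf'$ be elementary. If $y\notin O$, then $AU=0$. Otherwise use the coordinates of $O$ and put $t_k=(y_k)_n/h_k$. By the homogeneity of $C$, the map $\psi_k$ transforms $A$ into $(f\circ\psi_k)\,C^{t_k}(f'\circ\psi_k)$. The two outer factors converge strongly to $f(y)$ and $f'(y)$. For finite $t$, we have $C^{t_k}\to C^t$ strongly. For infinite $t$, the space $E_\omega$ has no summand associated with $S$, the convergence of $\chi_+^{t_k}$ is obvious, and $R_m^{t_k}\to0$ strongly by the Riemann--Lebesgue lemma and dominated convergence. In all cases $AU=UA_\omega$. Adjoints of elementary operators are elementary, so $UE_\omega$ reduces $\Psi$, and $A\mapsto U^*AU$ is the required representation of $\Psi+\C$.

3. By~\eqref{cov}, the formula
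$$
Vw=\sum_{g\in\Gamma/\Gamma_\omega}T_gUw(g)
$$
defines an isometry of $\cH_\omega$ onto the closed span of the spaces $T_gUE_\omega$. Writing $D_\gamma T_g=T_g(T_g^{-1}D_\gamma T_g)$, we find that
\begin{equation}\label{intertw}
DV=V\sigma_\omega(D).
\end{equation}
Thus $V\cH_\omega$ reduces $\cA$, and $\sigma_\omega$ is the restriction of $\cA$ to this subspace.
\end{proof}

\subsection*{The Haar frame.}
Choose a locally finite family of closed coordinate cubes in $W$, each identified with $[0,1]^{n_a}$, where $n_a\in\{n,n-1\}$. Choose real smooth functions $\chi_a$ supported in their interiors with $\sum\chi_a^2=1$. Let $\{H_\lambda\}_{\lambda\in\Lambda_a}$ be the Haar basis of $L^2([0,1]^{n_a})$. Each $H_\lambda$ is attached to a dyadic cube of side $2^{-j_\lambda}$, $j_\lambda\ge0$, and has mean zero unless it is the constant function. Let $x_\lambda\in Y$ be the image under $\iota$ of the center of this dyadic cube. Put $\Lambda=\bigsqcup\Lambda_a$ and $b_\lambda=\chi_aH_\lambda\in\cH$. Then
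$$
I\colon\cH\longrightarrow l^2(\Lambda),\qquad Iu=\bigl(\langle u,b_\lambda\rangle\bigr)_\lambda,
$$
is an isometry, and $I^*\delta_\lambda=b_\lambda$.

A \emph{block} $\Delta$ is a finite union of sets $\Lambda_a$, and $p_\Delta$ is the projection onto $l^2(\Delta)$. For a finite set $F\subset\Gamma$ and $R>0$, write $\lambda\sim_{F,R}\lambda'$ if
$$
|j_\lambda-j_{\lambda'}|\le R\quad\text{and}\quad|x_\lambda-gx_{\lambda'}|\le R\,2^{-j_{\lambda'}}\ \text{ for some }g\in F.
$$
Within a block, each index is related, in either order, to a bounded number of indices. Moreover, transposes and compositions of such relations are contained in relations of the same form, because $\Gamma$ acts by locally Lipschitz maps. A \emph{band matrix} is a bounded operator on $l^2(\Lambda)$ whose nonzero entries occur only at pairs $\lambda\sim_{F,R}\lambda'$ in $\Delta$, for some $\Delta$, $F$, $R$. The band matrices form a $*$-algebra that contains all finite matrices.

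\begin{lemma}\label{band}
If $A\in\cA_0$, then $IAI^*$ is a norm limit of band matrices.
\end{lemma}
\begin{proof}
The map $A\mapsto IAI^*$ is a $*$-homomorphism, and the claim is clear for $A\in\cK$. So we may assume that $A$ is elementary or that $A=fT_\gamma$ with $f\in C_c^\infty(W)$. Then only finitely many operators $A'=\chi_aA\chi_{a'}$ are nonzero, and we must consider the Haar matrix of each of them.

1. Let $Q_j$ be the projection onto the Haar functions of level $j$. For $|s|<1/2$ and $u$ supported in the unit cube, $\|u\|^2_{H^s}$ is equivalent to $\sum_j4^{js}\|Q_ju\|^2$; see~\cite[Chapter~2]{Tri}. The operator $A'$ is bounded in $H^s$ for $s=\pm1/4$. Indeed, this is standard for diffeomorphisms, Fourier multipliers and $\chi_+$ (see~\cite[Chapter~1]{LM}), and it holds for $R_m$ and $R_m^*$ because $|\xi|$ and $|\xi'|$ are comparable on $\supp m$. Hence $\|Q_jA'Q_{j'}\|\le c\,2^{-|j-j'|/4}$, and the series
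$$
A'=\sum_{l\in\Z}A'_l,\qquad A'_l=\sum_jQ_{j+l}A'Q_j,
$$
converges in norm with respect to $l$. It suffices to treat one $A'_l$.

2. If $A=fT_\gamma$ or $A=f\chi_+f'$, then $A'_l$ is a band matrix by the supports of the Haar functions. In the other cases, the kernel of the model operator is smooth off the diagonal and homogeneous of degree $-q$, where $q=(n_a+n_{a'})/2$. So the gradient of the kernel of $A'$ is $O(|\iota x-\iota x'|^{-q-1})$. Discard the row of the constant function, which has rank one. Since the other $H_\lambda$ have mean zero, the entries of $A'_l$ satisfy
$$
|\langle A'H_{\lambda'},H_\lambda\rangle|\le c_l\bigl(2^{j_{\lambda'}}|x_\lambda-x_{\lambda'}|\bigr)^{-q-1}
\quad\text{if}\quad 2^{j_{\lambda'}}|x_\lambda-x_{\lambda'}|\ge R
$$
and $R$ is large. As $q+1\ge\max(n_a,n_{a'})+1/2$, the Schur test shows that these entries form an operator of norm $O(R^{-1/2})$. The remaining entries form a band matrix.
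\end{proof}

\subsection*{Slowly varying partitions of unity.}

\begin{lemma}\label{part}
Suppose that Condition~\ref{amen} holds. Given $\Delta$, $F$, $R$ and $\varepsilon>0$, there exist $j_0$, $F'$, $R'$ and countably many functions $\phi_i\ge0$ on $\Delta$ with $\sum_i\phi_i^2=1$ such that
\begin{enumerate}
\item[a)] $\sum_i|\phi_i(\lambda)-\phi_i(\lambda')|^2\le\varepsilon$ whenever $\lambda\sim_{F,R}\lambda'$ and $j_{\lambda'}\ge j_0$;
\item[b)] $\lambda\sim_{F',R'}\lambda'$ whenever $\lambda,\lambda'\in\supp\phi_i$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a compact set $K$ containing all $x_\lambda$, $\lambda\in\Delta$, and functions $\mu_\gamma$ as in Condition~\ref{amen} for $K$, $F$, $\varepsilon/4$. Take $\theta\in C_c^\infty(\R^d)$, $\theta\ge0$, with $\sum_{z\in\Z^d}\theta(\cdot-z)=1$. For a positive integer $L$, $x\in Y$ and $j\in\Z$, define a probability measure on $\Z\times\Z^d$ by
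$$
\beta_{x,j}(l,z)=\begin{cases}L^{-1}\theta(2^lx-z)&\text{if }j-2L\le l<j-L,\\0&\text{otherwise.}\end{cases}
$$
Changing first $j$ and then $x$, we get
$$
\|\beta_{x,j}-\beta_{x',j'}\|_{l^1}\le2|j-j'|/L+c\,2^{j'-L}|x-x'|.
$$
Put $\zeta_{x,j}=\sum_\gamma\mu_\gamma(x)\beta_{\gamma x,j}$. The measure $\beta_{\gamma x,j}$ depends on $\gamma$ only through $[\gamma]_x$, so Condition~\ref{amen} gives $\|\zeta_{gx,j}-\zeta_{x,j}\|_{l^1}\le\varepsilon/4$ for $x\in K$ and $g\in F$. Consequently, if $\lambda\sim_{F,R}\lambda'$ by means of $g\in F$, then
$$
\|\zeta_{x_\lambda,j_\lambda}-\zeta_{x_{\lambda'},j_{\lambda'}}\|_{l^1}\le
\frac\varepsilon4+\frac{2R}L+c'R\,2^{-L}+\sum_\gamma|\mu_\gamma(x_\lambda)-\mu_\gamma(gx_{\lambda'})|.
$$
Here $c'$ involves the Lipschitz constants on $K\cup FK$ of the finitely many $\gamma$ with $\mu_\gamma\not\equiv0$, and it does not depend on $L$. Choose $L$, and then $j_0$ by the uniform continuity of the $\mu_\gamma$, so that the right-hand side is at most $\varepsilon$ for $j_{\lambda'}\ge j_0$.

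For $i=(l,z)$, put $\phi_i(\lambda)=\zeta_{x_\lambda,j_\lambda}(i)^{1/2}$. Then a) follows from $|\sqrt s-\sqrt t|^2\le|s-t|$. If $\phi_i(\lambda)$ and $\phi_i(\lambda')$ are nonzero, then $|j_\lambda-j_{\lambda'}|\le L$ and $|\gamma x_\lambda-\gamma'x_{\lambda'}|\le c\,2^{2L-j_{\lambda'}}$ for some $\gamma,\gamma'$ in a fixed finite set. Applying $\gamma^{-1}$, we obtain~b).
\end{proof}

\subsection*{The Fredholm criterion.}

\begin{proof}[Proof of Theorem~\ref{main}]
1. \emph{Reduction and necessity.} For an idempotent $P$, the element $Q=PP^*(1+(P-P^*)(P^*-P))^{-1}$ is an orthogonal projection with the same range as $P$ in every representation. Replacing $P_j$ by $Q_j$ and $D$ by $DQ_1$, we may assume that $P_j=P_j^*$. Then the Fredholm property of the triple, or the invertibility of $\pi(D)$, is equivalent to the same property of the two self-adjoint operators
\begin{equation}\label{sa}
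D^*D+1-P_1,\qquad DD^*+1-P_2.
\end{equation}
If these are Fredholm, then they are invertible in $\Mat_N(\cA/\cK)$, and the triple is elliptic by Proposition~\ref{rep}.

For the converse, let $D=D^*\in\Mat_N(\cA)$ with $\|D\|\le1$. Suppose that $\sigma_\infty(D)$ is invertible but $D$ is not Fredholm. We shall construct a zoom $\omega$ such that $\sigma_\omega(D)$ is not bounded below. The factor $\C^N$ is omitted from the notation.

There is an orthonormal sequence $u_k$ with $\|Du_k\|\to0$. Since $D$ is invertible modulo $\cA_0$, there is $J\in\cA_0$ with $\|u_k-Ju_k\|\to0$. Put
$$
\widetilde D=IDI^*+1-II^*,\qquad\|\widetilde D\|\le1,\qquad\widetilde DIu_k=IDu_k.
$$

2. \emph{Localization at one radius.} Fix $l\ge1$ and let $\delta=4^{-l}/10$. Lemma~\ref{band} applied to $J$ gives a block $\Delta=\Delta_l$ with $\|(1-p_\Delta)Iu_k\|\le\delta/2$ for large $k$. If $f\in C_c^\infty(W)$ equals one on the cubes of $\Delta$, then $\widetilde Dp_\Delta=I(Df-f)I^*p_\Delta+p_\Delta$. By Lemma~\ref{band}, there is a band matrix $B$ with $\|\widetilde Dp_\Delta-B\|\le\delta$. Let $B$ be carried by a block $\Delta'\supset\Delta$ and a relation $\sim_{F,R}$, and let $r\ge1$ bound the number of its nonzero entries in each row and column.

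Apply Lemma~\ref{part} to $\Delta'$, $F$, $R$ and $\varepsilon=\delta^2r^{-2}(1+\|B\|)^{-2}$. We may assume that $j_0\ge l$. Let $v_k$ be the restriction of $Iu_k$ to $\{\lambda\in\Delta\mid j_\lambda\ge j_0\}$. Since $u_k\to0$ weakly, for large $k$ we have
$$
\|Iu_k-v_k\|\le\delta,\qquad\|\widetilde Dv_k\|\le2\delta,\qquad\|Bv_k\|\le3\delta.
$$
The commutator $[B,\phi_i]$ has the entries $B_{\lambda\lambda'}(\phi_i(\lambda')-\phi_i(\lambda))$. By the Cauchy--Schwarz inequality and property a),
$$
\sum_i\|[B,\phi_i]v_k\|^2\le r^2\|B\|^2\varepsilon\le\delta^2.
$$
The triangle inequality now yields
\begin{equation}\label{key}
\Bigl(\sum_i\|\widetilde D\phi_iv_k\|^2\Bigr)^{1/2}\le\delta+\Bigl(\sum_i\|B\phi_iv_k\|^2\Bigr)^{1/2}\le\delta+\|Bv_k\|+\delta\le5\delta.
\end{equation}
Call $i$ \emph{good} if $\|\widetilde D\phi_iv_k\|\le2^{-l}\|\phi_iv_k\|$, and let $G_{l,k}$ be the union of the supports of $\phi_iv_k$ over all good $i$. By~\eqref{key}, the sum of $\|\phi_iv_k\|^2$ over the other $i$ is at most $25\cdot4^l\delta^2=4^{-l}/4$. Hence there is $k_l$ such that
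\begin{equation}\label{mass}
\sum_{\lambda\notin G_{l,k}}|Iu_k(\lambda)|^2\le4^{-l}/4+\delta^2\le4^{-l}\qquad\text{for }k\ge k_l.
\end{equation}

3. \emph{Choice of the zoom.} We may assume that $k_1<k_2<\dots$. Since $\|Iu_k\|=1$ and $\sum_{l\ge1}4^{-l}<1$, estimate~\eqref{mass} shows that for every $k\ge k_1$ there is an index
$$
\lambda_k\in\bigcap_{l\colon k_l\le k}G_{l,k}.
$$
All $\lambda_k$ lie in $\Delta_1$, and $j_{\lambda_k}\ge l$ for $k\ge k_l$. Therefore $y_k=x_{\lambda_k}$ and $h_k=2^{-j_{\lambda_k}}$ define a zoom $\omega$.

4. \emph{Passage to the limit.} Fix $l$ again. For $k\ge k_l$, choose a good $i$ with $\lambda_k\in\supp\phi_iv_k$ and put $a_k=\phi_iv_k/\|\phi_iv_k\|$. Then
\begin{equation}\label{small}
\|DI^*a_k\|^2+\bigl(1-\|I^*a_k\|^2\bigr)=\|\widetilde Da_k\|^2\le4^{-l}.
\end{equation}
We claim that $[I^*a_k]\in V\cH_\omega$. By property b), $I^*a_k$ is a linear combination, with bounded coefficients, of a bounded number of vectors $b_\lambda$ with $\lambda\in\Delta_l$ and $\lambda\sim_{F',R'}\lambda_k$. So it suffices to consider the class $[b_{\lambda'_k}]$ for a sequence $\lambda_k'$ of such indices.

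For almost all $k$, the coordinate cube $a$, the difference $j_{\lambda_k'}-j_{\lambda_k}$, the shape $H$ of the Haar function, and the element $g\in F'$ with $|x_{\lambda'_k}-gy_k|\le R'h_k$ do not depend on $k$. We have $b_{\lambda_k'}=\chi_a\tau_{k*}H$, where $\tau_k$ is a translation and a dilation by $2^{-j_{\lambda_k'}}$ in the coordinates of the cube. If the cube lies in $Y$, then $\psi_k^{-1}g^{-1}\tau_k$ converges in $C^1_{\rm loc}$ to an invertible affine map $\vartheta$. If it lies in a component $S$ of $X$, then $g^{-1}S\in\cS_\omega$, and the same is true with $\psi_{k,g^{-1}S}$ in place of $\psi_k$. By $(*)$, the class $[b_{\lambda'_k}]$ is a multiple of $T_gU\vartheta_*H$, which proves the claim.

Thus $[I^*a_k]=Vw_l$ for some $w_l\in\cH_\omega$. By~\eqref{intertw} and~\eqref{small},
$$
\|w_l\|^2\ge1-4^{-l},\qquad\|\sigma_\omega(D)w_l\|\le2^{-l}.
$$
Since $\omega$ does not depend on $l$, the operator $\sigma_\omega(D)$ is not bounded below. This proves the criterion. Applying it to $D-z$, $z\in\C$, gives~\eqref{spec}, and~\eqref{spec} for $D^*D$ gives~\eqref{norm}.
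\end{proof}

\subsection*{Reduction to generic points.}

\begin{proof}[Proof of Theorem~\ref{normal}]
Let $D\in\cA$, and let $c$ be the supremum of $\|\sigma_z(D)\|$ over the generic points $z$. We show that $\|\sigma_\omega(D)\|\le c$ for every zoom $\omega$. Then, by~\eqref{norm}, the direct sum of $\sigma_\infty$ and the generic $\sigma_z$ is faithful on $\cA/\cK$, and hence on $\Mat_N(\cA/\cK)$. The theorem follows by applying this to the operators~\eqref{sa}.

1. Let $\cT=\cS_\omega$. By Condition~\ref{nc}, there are coordinates near $y$ in which the members of $\cT$ are coordinate hyperplanes. So $\dist(y_k,Y_\cT)=O(h_k)$. Moving $y_k$ by $O(h_k)$ does not change the subspace $V\cH_\omega$, by $(*)$. We may therefore assume that $y_k$ is generic and $\cS_{y_k}=\cT$. In our coordinates, the model space of $\sigma_{y_k}$ is then the same space $E=E_\omega$ for almost all $k$.

2. Let $U_{k,h}$ be the push-forward by $v\mapsto y_k+hv$. For a finitely supported function $e\colon\Gamma\to E$ with compactly supported values, put $\Theta_{k,h}e=\sum_gT_gU_{k,h}e(g)$. Formula~\eqref{intertw} for the constant zooms at $y_k$ gives
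$$
\limsup_{h\to0}\bigl(\|D\Theta_{k,h}e\|-c\|\Theta_{k,h}e\|\bigr)\le0.
$$
Enumerate $\Gamma$ and a countable dense set of such functions $e$. Choose $h_k'\le h_k$ so small that
\begin{itemize}
\item $\|D\Theta_{k,h'_k}e\|\le c\|\Theta_{k,h'_k}e\|+1/k$ for the first $k$ functions $e$;
\item each of the first $k$ elements of $\Gamma$ either fixes $y_k$ or moves it by at least $kh_k'$.
\end{itemize}
For the zoom $\omega'=(y_k,h_k')$, the first property implies that $\|\sigma_{\omega'}(D)\|\le c$. By the second, $\Gamma'=\Gamma_{\omega'}$ consists of the elements that fix $y_k$ for almost all $k$. Further, $\cS_{\omega'}=\cT$ and $E_{\omega'}=E$, and $\Gamma'\subset\Gamma_\omega$ acts on $E$ by the restriction of $\alpha$. The parameter $t$ in~\eqref{frozen} is the same for $\omega$ and $\omega'$: it is zero for $S\in\cT$ and infinite, with the same sign, for the other $S\ni y$. Hence $A_{\omega'}=A_\omega$ for all $A\in\Psi$.

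3. It remains to show that $\|\sigma_\omega(D)\|\le\|\sigma_{\omega'}(D)\|$. Let $\Gamma_y^0$ be the normal subgroup of $\Gamma_y$ formed by the elements that equal the identity near $y$. The group $\Gamma_y/\Gamma_y^0$ acts freely on the set of germs at $y$ by composition on the right. Condition~\ref{amen} with $K=\{y\}$ and $F\subset\Gamma_y$ provides almost invariant probability measures for this action, so this group is amenable. Since $\Gamma_y^0\subset\Gamma'\subset\Gamma_\omega\subset\Gamma_y$, there are unit vectors $\zeta_l\in l^2(\Gamma_\omega/\Gamma')$ with $\|s\zeta_l-\zeta_l\|\to0$ for all $s\in\Gamma_\omega$.

Choose representatives $g_\nu$ of the cosets in $\Gamma/\Gamma_\omega$ and define isometries $J_l\colon\cH_\omega\to\cH_{\omega'}$ by
$$
(J_lw)(g_\nu s)=\zeta_l(s\Gamma')\,w(g_\nu s),\qquad s\in\Gamma_\omega.
$$
By step~2, they intertwine $\sigma_\omega$ and $\sigma_{\omega'}$ on $\Psi$. Given $\gamma\in\Gamma$, write $\gamma^{-1}g_\nu=g_{\nu'}s_\nu$ with $s_\nu\in\Gamma_\omega$. Then
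$$
\|\sigma_{\omega'}(T_\gamma)J_lw-J_l\sigma_\omega(T_\gamma)w\|^2=\sum_\nu\|s_\nu^{-1}\zeta_l-\zeta_l\|^2\,\|w(\gamma^{-1}g_\nu)\|^2\longrightarrow0
$$
by dominated convergence. Therefore $\sigma_{\omega'}(D)J_l-J_l\sigma_\omega(D)\to0$ strongly for all $D\in\cA$, and the required inequality follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{traj}]
Condition~\ref{nc} holds trivially. Let $y$ be generic, and let $L=T_yY$ if $\cS_y=\varnothing$ and $L=T_yS$ if $\cS_y=\{S\}$. The group $\Gamma_y$ fixes $L$ pointwise, so its action commutes with translations along $L$, as do all frozen operators. The Fourier transform along $L$ turns the frozen operators into multiplication by the interior or boundary symbols. It turns $\alpha$ into the trivial representation or into $\alpha_\eta$, respectively. Hence $\sigma_y(D)$ is the direct integral over $\eta\in L^*$ of the operators~\eqref{int} or~\eqref{bdy}.

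If $D$ is a polynomial in elementary operators and shifts, these operators depend strongly continuously on $\eta\ne0$, so their norm is lower semicontinuous. Its supremum therefore equals its essential supremum, which is $\|\sigma_y(D)\|$. Thus the trajectory symbols extend to representations of $\cA$, and their norms have the supremum $\|\sigma_y(D)\|$ for all $D\in\Mat_N(\cA)$. Replacing $\eta$ by a positive multiple gives an equivalent representation, by a dilation of $L^2(\R)$. We conclude as in the first paragraph of the proof of Theorem~\ref{normal}.
\end{proof}

\section{Nonamenable Actions}\label{sec6}
One would like to have Theorem~\ref{main} with no hypothesis at all. This is impossible, even for free isometric actions with an invariant boundary. In the following class of examples, Condition~\ref{amen} is exactly what is needed.

\begin{theorem}\label{sharp}
Let $\Gamma$ act on a closed connected manifold $Y_0$ of positive dimension, with amenable stabilizers and preserving a smooth positive density. Let $Y=Y_0\times\mathbb S^1$, with the trivial action on the circle, and $\cS=\{Y_0\times\{0\}\}$. Then the following are equivalent:

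{\rm 1)} every elliptic triple is Fredholm;

{\rm 2)} Condition~\ref{amen} holds;

{\rm 3)} the group $\Gamma$ is amenable.
\end{theorem}
\begin{proof}
We know that 3) implies 2) and that 2) implies 1). Suppose that $\Gamma$ is not amenable. By Kesten's criterion, there is a finite symmetric set $F\subset\Gamma$ such that $|F|^{-1}\sum_{g\in F}g$ has norm less than one on $l^2(\Gamma)$. Put
\begin{equation}\label{lap}
D=1-|F|^{-1}\sum_{g\in F}T_g.
\end{equation}
The representation $g\mapsto\sigma_\omega(T_g)$ is induced from the amenable subgroup $\Gamma_\omega\subset\Gamma_y$, so it is weakly contained in the regular representation (see~\cite[Appendices~F and~G]{BHV} for these facts). Hence all $\sigma_\omega(D)$ are invertible, even with uniformly bounded inverses. There is no condition at infinity because $W$ is compact. On the other hand, if $\nu$ is the invariant density, then $D$ annihilates the infinite-dimensional space $\nu^{1/2}\otimes L^2(\mathbb S^1)$.
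\end{proof}

\begin{example}
Let $\Gamma\subset SU(2)$ be a free group of rank two, acting on $Y_0=SU(2)$ by left translations. Let $F$ consist of the generators and their inverses, and take $\cS=\varnothing$. Consider two actions on $Y_0\times\mathbb S^1$: on the circle, let $\Gamma$ act either trivially or as a discrete subgroup of $PSL_2(\R)$. Both actions are free, so in both cases every tangent symbol of~\eqref{lap} is the same invertible operator $(1-\frac14\sum_{g\in F}g)\otimes1$ on $l^2(\Gamma)\otimes L^2(\R^4)$. For the first action, $D$ is not Fredholm. The second action is topologically amenable, and $D$ is Fredholm by Theorem~\ref{main}. So no condition on the tangent symbols alone can characterize the Fredholm property for all actions.
\end{example}

We do not claim that Condition~\ref{amen} is necessary for each individual action. A description of all actions for which ellipticity implies the Fredholm property is not obtained here.

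\end{document}
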